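\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\newcommand{\eps}{\epsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\BOX}{\rule{2mm}{2mm}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{cor}[lemma]{COROLLARY}
\newtheorem{defn}[lemma]{DEFINITION}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The canonical fibration of a log canonical pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lu \cite{Lu} and Campana \cite{Ca04,Ca11} showed that a compact manifold with a normal crossing boundary has one canonical fibration, its core, whose orbifold base is of general type and whose fibers are special. Their theorem concerns single valued forms on a smooth space. Classification theory leads out of this setting in two ways. Its models have log canonical singularities, and the differentials of an orbifold live on ramified coverings, so that they are multivalued. This paper extends the theorem in both directions.\\

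We use Lu's invariant, read on the smooth locus. A {\em pair} $(X,\Delta)$ is an irreducible compact normal complex space with a divisor $\Delta=\sum d_PP$ whose coefficients are real numbers in $[0,1]$. It is {\em smooth} if $X$ is smooth and $\Delta$ has simple normal crossing support. A {\em fibration} is a dominant meromorphic map $f:X\dra Y$ to a projective manifold, with connected general fibers on a resolution. We consider it up to birational changes of $Y$.

Put $p=\dim Y$. Let $L_f$ be the saturation of $f^*K_Y$ in $\Omega^p$ over $X_{reg}$, and let $\Delta^v$ be the part of $\Delta$ that does not dominate $Y$. Write $L_f^{[m]}$ for the reflexive extension of $L_f^m(\lfloor m\Delta^v\rfloor)$ to $X$, and $\kappa(f)$ for the Kodaira dimension of this graded system. If $\kappa(f)=p$, then $f$ is of {\em general type} and $L_f$ is a {\em Bogomolov sheaf}. The largest such $p$ is $\kappa'_+(X,\Delta)$. The pair is {\em special} when $\kappa'_+(X,\Delta)=0$.

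Our starting point is the following result, which is \cite[Theorems 10.1, 10.3 and Proposition 6.5]{Lu}. In Fujiki's class $\mathcal C$ it is also in \cite{Ca04} and \cite[Th\'eor\`eme 10.1]{Ca11}.

\begin{theorem}[Lu, Campana]\label{old}
A smooth pair with rational coefficients has a fibration $c$ of general type that dominates all others. It is almost holomorphic and its very general fibers are special. It is dominated by every meromorphic map with special very general fibers.
\end{theorem}

Here $c$ dominates $f$ if $f=h\circ c$ for a meromorphic map $h$. A fibration is almost holomorphic if it restricts to a proper holomorphic map between dense Zariski open sets. Our main theorem is the following (Theorem~\ref{Main} is the complete statement).

\begin{theorem}\label{A}
Let $(X,\Delta)$ be any log canonical pair. There is a unique Bogomolov sheaf with $p=\kappa'_+(X,\Delta)$, and its fibration $c$ dominates every fibration of general type. The map $c$ is almost holomorphic on $X$ itself, and its very general fibers are special log canonical pairs. Its Bogomolov sheaf has the same sections, in every degree, on $X$ and on any log resolution.
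\end{theorem}

No projectivity, K\"ahler or $\QQ$-factoriality assumption is made. The singularities cannot be relaxed. Both the almost holomorphy and the last assertion fail for rational singularities that are arbitrarily close to being log canonical (Example~\ref{cone}).

One can always define a core for a singular pair by passing to a resolution, as in \cite[Section 3.3]{FGSW}. This gives only a bimeromorphic class of maps. The new content of Theorem~\ref{A} is that the general fibers remain disjoint on $X$, and that the exceptional divisors impose no condition on the forms. Lu remarks in \cite[Section 3]{Lu}, without proof, that most of his results extend to log canonical pairs. His proof of almost holomorphy, however, uses smoothness at the points of indeterminacy.

When $X$ is projective and klt and the base itself is of general type, almost holomorphy follows from the theorem of Hacon and M\textsuperscript{c}Kernan \cite{HM} that the fibers of a resolution are rationally chain connected. That argument is not enough here, since the base of the core may be rational and a log canonical point may be a cone over an abelian variety. The closest result on the extension of sections is Graf's proof of Bogomolov's inequality for projective log canonical pairs \cite{Gr}, which rests on \cite{GKKP}. See also \cite{KS,Nu}.\\

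Our second theorem says that allowing multivalued forms does not enlarge the core. Coefficients are called {\em standard} if they have the form $1-1/m$ with $m\in\NN\cup\{\infty\}$. The precise statements are Theorem~\ref{multi} and Corollary~\ref{sp}.

\begin{theorem}\label{B}
Let $(X,\Delta)$ be a smooth pair, or a projective log canonical pair with standard coefficients. Let $\gamma:X'\ra X$ be a finite covering with arbitrary ramification. If a fibration $X'\dra Y'$ is of general type with respect to the orbifold forms of $(X,\Delta)$, then the function field of $Y'$ is algebraic over that of the core of $(X,\Delta)$.

In particular, for $X\in\mathcal C$, the pair is special if and only if every rank one sheaf of orbifold $p$-forms on every such covering has Kodaira dimension less than $p$, for all $p\ge1$.
\end{theorem}

The case of \'etale coverings is \cite[Corollary 10.2]{Lu}, see also \cite{Ca04}. Sheaves of one-forms on ramified coverings were treated by Kebekus, Rousseau and Touzet \cite{KRT}.

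We also deduce that the core commutes with coverings that are \'etale in codimension one, that it is defined in a uniform degree, and that its ring is finitely generated for klt pairs with rational coefficients (Corollaries~\ref{qe} and \ref{unif}).\\

The main ingredient for Theorem~\ref{A} is a local construction of plurisubharmonic (psh) functions from fiberwise Bergman kernels, following Berndtsson \cite{Be} and Berndtsson--P\u aun \cite{BP}. Iteration of such kernels goes back to Siu and Tsuji. At a log canonical point the constants need not be square integrable, and the usual iteration loses a fixed amount at each step. We use a damped iteration, in which the loss stays bounded. The specialness of the fibers is then taken from Theorem~\ref{old}.

For Theorem~\ref{B} we take norms and descend tensors to an orbifold base, as in \cite{JK,Ta}, and apply the positivity theorems of Campana and P\u aun. The singular case needs an extension theorem for all covariant tensors, which we prove by Graf's method.

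\section{Orbifold tensors and the base of a fibration}

Throughout, $n=\dim X$ and all tensors are covariant. A {\bf log resolution} of $(X,\Delta)$ is a projective bimeromorphic morphism $X_1\ra X$ such that $(X_1,\Delta_1)$ is smooth, where $\Delta_1$ is the strict transform of $\Delta$ plus the reduced exceptional divisor.

The pair is {\bf log canonical} at $x$ if two conditions hold near $x$. First, $\dv\omega+\Delta=\sum r_i\dv h_i$ for a meromorphic $n$-form $\omega$, meromorphic functions $h_i$ and real numbers $r_i$. Second, the measure
\begin{equation}\label{mu}
\mu=|\omega|^2\prod|h_i|^{-2r_i}
\end{equation}
has poles $|z|^{-2b}$ with $b\le1$ along the divisors $\{z=0\}$ of a log resolution. If always $b<1$, the pair is {\bf klt} at $x$.

\begin{defn}
Let $P=\{z_1=0\}$ in coordinates at a general point of a prime divisor, and let $d\in[0,1]$. For a meromorphic tensor $\tau=\sum a_I\,dz_{i_1}\otimes\dots\otimes dz_{i_N}$ put
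$$\ord_{P,d}\tau=\min_I\big(\ord_Pa_I+d\,k(I)\big),$$
where $k(I)$ is the number of indices equal to $1$. We call $\tau$ {\bf regular} on $(X,\Delta)$ if $\ord_{P,d_P}\tau\ge0$ for every prime divisor $P$ of $X$.
\end{defn}

This is the order of $\tau$ in the frame $z_1^{-d}dz_1,dz_2,\dots,dz_n$. It does not depend on the coordinates because $0\le d\le 1$.

Let $\gamma:X'\ra X$ be finite and surjective, with $X'$ normal and irreducible. A tensor on $X'$ can be written in terms of the $\gamma^*dz_i$. For a divisor $P'$ above $P$ with ramification index $e$, we use the same formula with $\ord_{P'}/e$ in place of $\ord_P$. If all these orders are nonnegative, the tensor is {\bf regular over} $(X,\Delta)$.\\

Let $f:X\dra Y$ be a fibration with $p=\dim Y>0$. A prime divisor of $X$ is {\em horizontal} if it dominates $Y$, and {\em vertical} otherwise. We call $Y$ {\bf admissible for} $X$ if every vertical divisor dominates a divisor of $Y$. Such models exist by flattening \cite[Lemma 2.4]{Lu}, and every higher model is again admissible.

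At a general point of a divisor $P$ dominating a divisor $Q$, there are coordinates in which
\begin{equation}\label{nf}
f(z)=(z_1^t,z_2,\dots,z_p).
\end{equation}
Substitution gives, for every tensor $\tau$ on $Y$,
\begin{equation}\label{ord}
\ord_{P,d}f^*\tau=t\,\ord_{Q,b}\tau,\qquad b=1-\frac{1-d}{t}.
\end{equation}

\begin{defn}
Let $Y$ be admissible for $X$. The {\bf orbifold base} of $f$ is the pair $(Y,\Delta_Y)$ in which the coefficient of $Q$ is the minimum of $1-(1-d_P)/t$ over the divisors $P\subset X$ dominating $Q$. If there is no such $P$, the coefficient is $1$.
\end{defn}

Only finitely many coefficients are nonzero. On a higher model of $Y$ all new divisors get the coefficient $1$, so we can arrange that $(Y,\Delta_Y)$ is smooth.

Fix a rational $p$-form $\eta\ne0$ on $Y$, and let $e_P$ be the order of $f^*\eta$ along $P$. Put
$$\lambda_P=e_P+d_P\ \text{ for $P$ vertical},\qquad \lambda_P=0\ \text{ for $P$ horizontal}.$$
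The local sections of $L_f^{[m]}$ are the tensors $a\,f^*\eta^m$ with $a$ meromorphic and
\begin{equation}\label{sec}
\ord_Pa\ge-m\lambda_P\quad\text{for all }P.
\end{equation}

\section{Fibrations near a log canonical point}

For $x\in X$ let $f(x)\subset Y$ denote the fiber of the graph of $f$ above $x$. This section proves the following local statement.

\begin{theorem}\label{loc}
Let $f:X\dra Y$ be a fibration from a pair $(X,\Delta)$.
\begin{itemize}
\item[\rm (I)] For every log resolution $\pi_1:X_1\ra X$ and every $m$, the sheaves $\pi_{1*}L^{[m]}_{f\circ\pi_1}$ and $L_f^{[m]}$ agree at each log canonical point.
\item[\rm (II)] Suppose that rational $m$-canonical forms $\sigma_0,\dots,\sigma_k$ on $Y$ pull back to sections of $L_f^{[m]}$ and define a generically finite map $\Phi:Y\dra\PP^k$. Then there is a dense Zariski open set $Y^\circ\subset Y$ such that $f$ is holomorphic at every log canonical point $x$ for which $f(x)$ meets $Y^\circ$.
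\end{itemize}
\end{theorem}

We first fix the setting. We may replace $Y$ by a higher model. So assume that $Y$ is admissible for $X_1$, hence for $X$, and in case (II) that $\Phi$ is a morphism. Let $\pi:X_2\ra X$ be a log resolution on which $f_2=f\circ\pi$ is holomorphic. Choose $Y^\circ$ so that $\eta$ has no zero or pole on it, and so that $f_2$ is a submersion over $Y^\circ$ on $X_2$ and on every stratum of $\Delta_2$. In case (II) write $\sigma_i=a_i\eta^m$. We then also require that on $Y^\circ$ the $a_i$ are regular without common zero and that $\Phi$ is an immersion there.

Let $x$ be a log canonical point and $U$ a small Stein neighborhood of $x$, with $\mu$ defined near the compact set $\overline U$. Choose a holomorphic function $g\not\equiv0$ near $\overline U$, with $|g|\le1$, that vanishes on the following sets:
\begin{itemize}
\item the images under $\pi$ of the support of $\Delta_2$, of the exceptional locus, and of $f_2^{-1}(Y\smallsetminus Y^\circ)$;
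\item the zeros and poles of $\omega$ and of the $h_i$ in (\ref{mu}).
\end{itemize}
Then $U^\circ=U\smallsetminus\{g=0\}$ is a Stein manifold and $f:U^\circ\ra Y^\circ$ is a submersion. On $U^\circ$ the measure $\mu$ is $|\omega|^2$ times the exponential of a pluriharmonic function. Give the fiber $F_y=U^\circ\cap f^{-1}(y)$ the measure $\mu_y=\mu/f^*|\eta|^2$. For $0<\delta<1$ put
$$I(y)=\int_{F_y}|g|^{2\delta}\mu_y .$$

By log canonicity, $|g|^{2\delta}\mu$ is locally bounded on $X_2$ by a multiple of $\prod|z_i|^{-2(1-\delta)}$ times Lebesgue measure, where $\prod z_i=0$ is the support of $\Delta_2$. Since $\pi^{-1}(\overline U)$ is compact, our choice of $Y^\circ$ gives
\begin{equation}\label{I}
I\ \text{is locally bounded on }Y^\circ,\qquad \int_{Y^\circ}I\,|\eta|^2<\infty .
\end{equation}

For a psh function $\phi$ on $U^\circ$, $z\in U^\circ$ and $y=f(z)$, put
$$B(\phi)(z)=\log\sup\Big\{\,|h(z)|^2\ \Big|\ h\in\cO(F_y),\ \|h\|_y^2:=\int_{F_y}|h|^2e^{-\phi}\mu_y\le1\Big\}.$$
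The next lemma is Berndtsson's theorem \cite{Be}. Since we need it for a Stein submersion, we recall the proof of Guan and Zhou.

\begin{lemma}\label{psh}
If $\phi$ is psh and locally bounded, then $B(\phi)$ is psh or identically $-\infty$.
\end{lemma}

\pf Functions of norm at most one on fibers $F_{y_i}$, $y_i\ra y$, form a normal family in local product coordinates. Every limit has norm at most one, by Fatou's lemma and the lower semicontinuity of $e^{-\phi}$. Hence $B(\phi)$ is upper semicontinuous. It is clearly psh along the fibers.

Let $z(t)$ be a small disc that $f$ embeds in $Y^\circ$. The preimage $M\subset U^\circ$ of its image is a Stein manifold, and $t:M\ra\{|t|<1\}$ is a submersion. We use the Ohsawa--Takegoshi theorem with optimal constant \cite{Bl,GZ}. It says that a holomorphic $h$ on the central fiber extends to $H\in\cO(M)$ such that the mean of $\|H\|_t^2$ over the disc is at most $\|h\|_0^2$. Now
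$$B(\phi)(z(t))\ge\log|H(z(t))|^2-\log\|H\|_t^2 .$$
By Jensen's inequality, the mean of the right hand side is at least $\log|h(z(0))|^2-\log\|h\|_0^2$. Taking the supremum over $h$ gives the submean inequality. \BOX\\

\begin{prop}\label{weight}
There are arbitrarily small $\eps>0$ for which one can find $\delta$ and a psh function $v$ on $U^\circ$ with the following two properties.
\begin{itemize}
\item[\rm (1)] $v\ge\eps\log|g|^2-\log I\circ f$.
\item[\rm (2)] If $b_0f^*\eta^m,\dots,b_lf^*\eta^m$ are nonzero sections of $L_f^{[m]}$ on $U$, then
$$\psi=v+\tfrac1m\log\sum|b_i|^2$$
extends to a psh function on $U$.
\end{itemize}
\end{prop}

\pf Fix $\delta$. Starting from $u_0=0$ and $s_0=0$, define
$$u_{j+1}=B\big((1-\delta)u_j\big),\qquad s_{j+1}=1+(1-\delta)s_j .$$
We claim that
\begin{equation}\label{low}
u_j\ge\log|g|^2-s_j\log I\circ f .
\end{equation}
For $j=0$ this holds because $|g|\le1$. If it holds for $j$, then
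$$\int_{F_y}|g|^2e^{-(1-\delta)u_j}\mu_y\le I(y)^{(1-\delta)s_j}\int_{F_y}|g|^{2\delta}\mu_y=I(y)^{s_{j+1}},$$
and the test function $g$ gives (\ref{low}) for $j+1$. By (\ref{I}) and Lemma~\ref{psh}, each $u_j$ is psh and locally bounded on $U^\circ$.

Next let $P=\{z_1=0\}$ be a component of $\{g=0\}$. The generic rank of $f|_P$ is $p$ or $p-1$. Above $Y\smallsetminus Y^\circ$ this follows from admissibility, and elsewhere it holds because $f$ is a submersion at the general point of $P$. We claim that near every point of $P$ outside a proper analytic subset,
\begin{equation}\label{up}
u_j\le s_j\lambda_P\log|z_1|^2+O(1).
\end{equation}
This is trivial for $j=0$. Assume it for $j$.

If $f|_P$ has rank $p$, then $\lambda_P=0$. The nearby fibers contain polydiscs of fixed size transversal to $P$, on which $e^{-(1-\delta)u_j}\mu_y$ dominates a fixed multiple of Lebesgue measure. A function $h$ of norm one therefore extends across $P$. The submean inequality bounds it uniformly on smaller polydiscs.

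If $f|_P$ has rank $p-1$, use the coordinates (\ref{nf}). The fiber through $z$ contains a polydisc of fixed size in $z_{p+1},\dots,z_n$, on which $z_1$ is constant. There $\mu_y$ is comparable to $|z_1|^{-2\lambda_P}$ times Lebesgue measure. So $e^{-(1-\delta)u_j}\mu_y$ dominates a fixed multiple of $|z_1|^{-2s_{j+1}\lambda_P}$ times Lebesgue measure. The submean inequality gives $|h(z)|^2\le C|z_1|^{2s_{j+1}\lambda_P}$. This proves (\ref{up}) in both cases.

Put $v=u_j/s_j$ and $\eps=1/s_j$. Since $s_j\ra1/\delta$, the number $\eps$ can be made arbitrarily small. Property (1) is (\ref{low}). By (\ref{sec}) and (\ref{up}), the function $\psi$ is psh on $U^\circ$ and bounded above near the general points of $\{g=0\}$. So it extends to the complement of an analytic set of codimension two. As $U$ is normal, it extends to $U$ by \cite{GR}. \BOX\\

\noindent{\bf Proof of Theorem~\ref{loc}(I): }
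The first sheaf is contained in the second. Conversely, let $af^*\eta^m$ be a nonzero section of $L_f^{[m]}$ near $x$. Choose $U$ inside its domain, and take a neighborhood $U'\Subset U$ of $x$. A psh function on $U$ is bounded above on $U'$. Proposition~\ref{weight} therefore gives
\begin{equation}\label{est}
|a|^{2/m}|g|^{2\eps}\le C\,I\circ f\quad\text{on }U'\cap U^\circ .
\end{equation}

Let $E$ be an exceptional prime divisor in $\pi_1^{-1}(U')$. If $E$ is horizontal, the right hand side is bounded near a general point of $E$. Letting $\eps\ra0$, we get $\ord_Ea\ge0$.

If $E$ is vertical, take the coordinates (\ref{nf}) at a general point of $E$. Integrate (\ref{est}) against $f^*|\eta|^2$ over a slice on which $z_{p+1},\dots,z_n$ are constant. The slice maps to $Y$ with degree $t$, so the integral is finite by (\ref{I}). Hence
$$\tfrac1m\ord_Ea+\eps\ord_Eg+e_E>-1 .$$
Letting $\eps\ra0$ gives $\ord_Ea\ge-m(e_E+1)$. In both cases we have obtained condition (\ref{sec}) on $(X_1,\Delta_1)$. \BOX\\

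\noindent{\bf Proof of Theorem~\ref{loc}(II): }
Suppose that $f(x)$ meets $Y^\circ$ and that $f$ is not holomorphic at $x$. By normality, $f(x)=f_2(\pi^{-1}(x))$ is connected and of positive dimension. So the projective fiber $\pi^{-1}(x)$ contains an irreducible curve $C_0$ whose image is a curve meeting $Y^\circ$.

Cut $\pi^{-1}(U)$ by $n-2$ general hypersurfaces of large degree containing $C_0$, and resolve a component through $C_0$. This gives a smooth surface $S$ mapping to $\pi^{-1}(U)$, with $g\not\equiv0$ on $S$, and a smooth compact curve $C\subset S$ mapping onto $C_0$. Let $\beta$ be the pullback to $S$ of $\frac1m\Phi^*\omega_{FS}$. It is smooth and semipositive, and $\beta\cdot C>0$. None of these objects depends on $\eps$.

Apply Proposition~\ref{weight} with $b_i=a_i\circ f$ and pull $\psi$ back to $S$. We normalize $dd^c$ by $dd^c\log|z|^2=[z=0]$. Then $dd^c\psi\ge\beta$ outside $\{g=0\}$. This inequality holds on all of $S$, since $dd^c\psi\ge0$ and $\beta$ is smooth. Write
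$$dd^c\psi=\beta+\nu[C]+R,$$
where $\nu\ge0$ and $R$ is a closed positive current with zero generic Lelong number along $C$. By Demailly's regularization theorem \cite{De}, applied near $C$, we have $R\cdot C\ge0$. The current $dd^c\psi$ is exact, so
$$0<\beta\cdot C\le-\nu\,C^2 .$$

A general point of $C$ lies above $Y^\circ$. Near such a point $\psi\ge\eps\log|g|^2+O(1)$, by (\ref{I}) and Proposition~\ref{weight}(1). Thus $\nu\le\eps\ord_Cg$. For small $\eps$ this is a contradiction. \BOX\\

\begin{cor}\label{ah}
Let $(X,\Delta)$ be log canonical and let $f$ be a fibration with orbifold base $(Y,\Delta_Y)$. Then
\begin{equation}\label{ring}
H^0(X,L_f^{[m]})=H^0\big(Y,\lfloor m(K_Y+\Delta_Y)\rfloor\big)\quad\text{for all }m.
\end{equation}
Hence $f$ is of general type if and only if $K_Y+\Delta_Y$ is big. In that case $f$ is almost holomorphic.
\end{cor}

\pf The right hand side of (\ref{ring}) is contained in the left by (\ref{ord}) and admissibility. Conversely, a section $af^*\eta^m$ on $X$ is a section on $(X_2,\Delta_2)$ by Theorem~\ref{loc}(I). So $a$ has no horizontal poles on $X_2$ and comes from $Y$. Let $Q$ be a prime divisor of $Y$. Apply (\ref{ord}) to a divisor of $X$ that computes the coefficient of $Q$. If there is none, apply it to an exceptional divisor of $X_2$ dominating $Q$. This gives the required bound on the pole along $Q$.

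If $f$ is of general type, Theorem~\ref{loc}(II) applies. Every fiber of $\pi$ that meets $f_2^{-1}(Y^\circ)$ is then contracted by $f_2$. So $f_2^{-1}(Y^\circ)=\pi^{-1}(X^\circ)$ for a Zariski open set $X^\circ\subset X$, and $f:X^\circ\ra Y^\circ$ is holomorphic and proper. \BOX

\section{Orbifold tensors on projective pairs}

The previous section concerned pluricanonical forms of a base. For multivalued forms we need to extend arbitrary tensors. We use two theorems of Campana and P\u aun, namely \cite[Theorem 2.1]{CP15} and \cite[Theorem 7.11]{CP19}.

\begin{theorem}[Campana--P\u aun]\label{CP}
Let $(Z,B)$ be a projective log canonical pair with rational coefficients.
\begin{itemize}
\item[\rm (I)] Suppose that $K_Z+B$ is pseudoeffective. Then on an adapted covering, every quotient of the orbifold cotangent sheaf has nonnegative degree for the pullback of any polarization of $Z$.
\item[\rm (II)] Suppose that $(Z,B)$ is smooth and that a big line bundle has a nonzero map to the sheaf of regular tensors of some order. Then $K_Z+B$ is big.
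\end{itemize}
\end{theorem}

\begin{lemma}\label{step}
Let $(W,\Gamma)$ be a projective $\QQ$-factorial dlt pair with standard coefficients. Let $\phi:W\ra W'$ be a birational morphism to a normal projective variety. Assume that every exceptional divisor has coefficient $1$, and that $-(K_W+\Gamma)$ is $\phi$-ample or $\QQ$-linearly trivial over $W'$. Then a rational tensor $\tau$ that is regular along all non-exceptional divisors is regular on $(W,\Gamma)$.
\end{lemma}

\pf Let $N$ be the order of $\tau$. Put $G=\sum\max(0,-\ord_{E,1}\tau)E$, summed over the exceptional divisors, and suppose that $G\ne0$.

Let $H$ be very ample on $W$, and let $k$ be the largest dimension of the image of a component of $G$. Cut $W$ by $k$ general hyperplanes from $W'$ and $n-k-2$ general members of $|H|$. On the resulting surface $G$ is nonzero and exceptional, so it has negative square. Hence $G$ has a component $E$ such that
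\begin{equation}\label{neg}
G\cdot H^{n-k-2}\cdot Z<0,
\end{equation}
where $Z$ is a component of a general fiber of $E\ra\phi(E)$ and $\dim\phi(E)=k$.

The divisor $E$ is normal. By the description of dlt singularities in codimension two \cite[Section 16]{Ko}, at the general point of any prime divisor $Q\subset E$ the pair $(W,\Gamma)$ is analytically a quotient of
$$\big(\CC^n,\ \{x_1=0\}+(1-1/l)\{x_2=0\}\big).$$
The group is cyclic of some order $r$ and acts freely in codimension one, and $E$ is the image of $\{x_1=0\}$. The coefficient of $Q$ in the different $\Gamma_E$ is $1-1/(rl)$. Standard coefficients are used here: they allow at most one further branch, and it is transversal. If $l<\infty$, put $x_2=w^l$ and consider the sheaf $\Omega(\log x_1)$ in the chart $(x_1,w,x_3,\dots,x_n)$. If $l=\infty$, then $r=1$ and we consider $\Omega(\log x_1x_2)$. By (\ref{ord}) and Hartogs' theorem, $\tau$ is a holomorphic section of the $N$-th tensor power of this sheaf, twisted by $G$.

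Let $\Gamma_Z$ be the restriction of $\Gamma_E$ to $Z$. Choose a general $A\ge0$ such that $(Z,\Gamma_Z+A)$ is log canonical and $K_Z+\Gamma_Z+A\sim_\QQ0$. On an adapted covering, the orbifold cotangent sheaf of this pair has degree zero, so it is semistable by Theorem~\ref{CP}(I). Let $C$ be a general complete intersection curve of large multiples of $H$ in that covering. By the Mehta--Ramanathan theorem, the orbifold tangent sheaf of $(Z,\Gamma_Z+A)$ is nef on $C$. The orbifold tangent sheaf of $(Z,\Gamma_Z)$ contains it with the same rank, so it is nef on $C$ too. Let $\cW_Z$ be the dual bundle on $C$.

The curve $C$ meets the divisors $Q$ at general points, with contact order divisible by $rl$ when $l<\infty$. So it lifts locally to the charts above, and their logarithmic cotangent sheaves glue to a vector bundle $\cW$ on $C$. The residue along $E$ and the conormal sequence of the general fiber give exact sequences
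$$0\ra\cW_E\ra\cW\ra\cO_C\ra0,\qquad 0\ra\cO_C^{\oplus k}\ra\cW_E\ra\cW_Z\ra0 .$$
Hence $\cW^\vee$ and its tensor powers are nef.

The pole of $\tau$ along $E$ is exactly the one recorded in $G$, and $C$ passes through a general point of $E$. So $\tau$ gives a nonzero section of $\cW^{\otimes N}(G)$. It follows that $G\cdot C\ge0$, which contradicts (\ref{neg}). \BOX\\

\begin{prop}\label{ext}
Let $(X,\Delta)$ be a smooth pair, or a projective log canonical pair with standard coefficients. Then every regular tensor on $(X,\Delta)$ is regular on every log resolution $(X_1,\Delta_1)$.
\end{prop}

\pf In the smooth case, Hartogs' theorem makes the tensor a section of a tensor power of $\Omega_X(\log\lceil\Delta\rceil)$. Such sections pull back to logarithmic tensors.

In the projective case, $K_{X_1}+\Delta_1$ is equivalent over $X$ to an effective exceptional divisor. A minimal model program with scaling over $X$ contracts this divisor after finitely many steps \cite[Theorem 3.4]{Bi}. It ends with a $\QQ$-factorial dlt pair that is crepant over $X$. Apply Lemma~\ref{step} to the morphism from this pair to $X$, and then to the divisorial contractions of the program in reverse order. Flips do not affect regularity. \BOX

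\section{Multivalued Bogomolov sheaves}

In this section $(X,\Delta)$ is as in Proposition~\ref{ext}, and $\gamma:X'\ra X$ is finite and surjective with $X'$ normal and irreducible.

\begin{defn}
A fibration $f':X'\dra Y'$ with $p=\dim Y'>0$ is of {\bf general type over} $(X,\Delta)$ if, for some $m$, there are rational $m$-canonical forms $\sigma_0,\dots,\sigma_p$ on $Y'$ with the following properties. Their pullbacks are regular over $(X,\Delta)$, and the ratios $a_j=\sigma_j/\sigma_0$, $1\le j\le p$, are algebraically independent.
\end{defn}

\begin{theorem}\label{multi}
If $f'$ is of general type over $(X,\Delta)$, then $(X,\Delta)$ has a fibration $f:X\dra Y$ of general type such that $\CC(Y')$ is algebraic over $\CC(Y)$.
\end{theorem}

\pf Pulling the forms back further, we may assume that $\gamma$ is Galois with group $G$. The connectedness of the fibers of $f'$ will not be used. Let $K'$ be the field generated by the conjugates of $\CC(Y')$. Let $K$ be the algebraic closure of $(K')^G$ in the field of meromorphic functions of $X$. Then $K=\CC(Y)$ for a fibration $f:X\dra Y$, and $\CC(Y')$ is algebraic over $K$. Choose $Y$ admissible with $(Y,\Delta_Y)$ smooth.

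Take products in the symmetric algebra over the tensors of order $pm$. For $t\in\CC^{p+1}$ we have
$$\prod_{s\in G}s^*\Big(\sum_jt_j\sigma_j\Big)=F(t)\,\tau,$$
where
$$\tau=\prod_{s\in G}s^*\sigma_0\ne0,\qquad F(t)=\prod_{s\in G}\Big(t_0+\sum_{j\ge1}t_j\,s^*a_j\Big).$$
The tensor $F(t)\tau$ is $G$-invariant and is a product of regular factors. So it is a regular tensor on $(X,\Delta)$, of order $N=pm|G|$. The same then holds for $b\tau$, for each coefficient $b$ of the polynomial $F$. These coefficients lie in $K$ and one of them is $1$. Every $s^*a_j$ is algebraic over the field they generate, so they define a generically finite map on $Y$.

Write $\tau$ in the differentials of a transcendence basis of $K$. Its coefficients are algebraic over $K$ and $G$-invariant, hence they lie in $K$. So $\tau$ is the pullback of a rational tensor on $Y$, which we also call $\tau$.

Each $b\tau$ is regular on $(Y,\Delta_Y)$. Along a divisor $Q$ dominated by a divisor of $X$, this follows from (\ref{ord}). Any other $Q$ is dominated by an exceptional divisor of a log resolution, and it follows from Proposition~\ref{ext} and (\ref{ord}). The inequalities expressing regularity compare the coefficients of $\Delta_Y$ with fractions of denominator at most $N$. So they remain true for $B=\lfloor N!\,\Delta_Y\rfloor/N!$.

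Let $M$ be the divisor on $Y$ whose coefficient along $Q$ is $-\min_b\ord_Qb$. It is big, since the functions $b$ are sections of it. Multiplication by $\tau$ maps $\cO_Y(M)$ into the regular tensors of $(Y,B)$. By Theorem~\ref{CP}(II), $K_Y+B$ is big, and hence so is $K_Y+\Delta_Y$. Corollary~\ref{ah} shows that $f$ is of general type. \BOX\\

For a meromorphic $p$-form $\theta\ne0$ on $X'$, let $\kappa(\theta)$ be the Kodaira dimension of the graded system of those multiples $a\theta^m$ that are regular over $(X,\Delta)$.

\begin{cor}\label{sp}
Assume moreover that $X\in\mathcal C$. Then $(X,\Delta)$ is special if and only if $\kappa(\theta)<p$ for all $\gamma$, all $p\ge1$ and all $p$-forms $\theta$.
\end{cor}

\pf The case $\gamma={\rm id}$ gives one implication. For the other, suppose that $\kappa(\theta)\ge p$. We may assume that $\gamma$ is Galois. Let $(X_1,\Delta_1)$ be a log resolution and let $X_1'\ra X_1$ be the finite covering induced by $\gamma$.

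Let $a\theta^m$ be regular over $(X,\Delta)$. The elementary symmetric functions of its conjugates are regular on $(X,\Delta)$, hence on $(X_1,\Delta_1)$ by Proposition~\ref{ext}. Our orders are valuations on the symmetric algebra, and $a\theta^m$ satisfies a monic equation with these coefficients. So $a\theta^m$ is regular over $(X_1,\Delta_1)$. By Hartogs' theorem it is a section of a tensor power of the pullback of $\Omega_{X_1}(\log\lceil\Delta_1\rceil)$ to $X_1'$.

On a log resolution of $X_1'$, the form $\theta$ therefore spans a saturated line subsheaf of the logarithmic $p$-forms with Kodaira dimension at least $p$. By Bogomolov's theorem \cite[Proposition 5.3]{Lu}, this dimension equals $p$ and the subsheaf is the saturation of the pullback of $K_{Y'}$ under its Iitaka fibration. The sections of its powers come from $Y'$. So this fibration is of general type over $(X,\Delta)$, and Theorem~\ref{multi} shows that the pair is not special. \BOX

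\section{The canonical fibration}

\begin{theorem}\label{Main}
A log canonical pair $(X,\Delta)$ has a unique fibration $c:X\dra Y$ of general type with $\dim Y=\kappa'_+(X,\Delta)$. It has the following properties.
\begin{itemize}
\item[\rm (1)] It dominates every fibration of general type.
\item[\rm (2)] It is also the core of every log resolution, with the same spaces $H^0(L_c^{[m]})$.
\item[\rm (3)] It is almost holomorphic, and its very general fibers $(X_y,\Delta_y)$ are special log canonical pairs.
\item[\rm (4)] It is dominated by every meromorphic map whose very general fibers, on a log resolution where the map is holomorphic, are special.
\end{itemize}
\end{theorem}

\pf Suppose first that the pair is smooth, and put $\Delta^{(j)}=\lfloor j!\,\Delta\rfloor/j!$. These divisors increase with $j$, and $\lfloor m\Delta^{(j)}\rfloor=\lfloor m\Delta\rfloor$ for $j\ge m$. So a fibration is of general type for $\Delta$ if and only if it is so for some $\Delta^{(j)}$. By Theorem~\ref{old}, the core of $(X,\Delta^{(j+1)})$ dominates that of $(X,\Delta^{(j)})$. Their dimensions are bounded, so for large $j$ they are all one fibration $c$. It satisfies (1).

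A very general fiber of $c$ is special for all large $j$ at once, hence it is special for $\Delta$. A fiber that is special for $\Delta$ is special for each $\Delta^{(j)}$, so (4) also follows from Theorem~\ref{old}.

Now let $(X,\Delta)$ be log canonical. By Theorem~\ref{loc}(I), it has the same fibrations of general type as any log resolution. This gives $c$, together with (1), (2) and (4). Uniqueness follows from (1), since fibrations have connected fibers. The map $c$ is almost holomorphic by Corollary~\ref{ah}.

Finally, choose a log resolution $(X_2,\Delta_2)$ on which $c$ is holomorphic. For general $y$ the compact fiber $X_y$ is normal. The pair $(X_y,\Delta_y)$ is log canonical by adjunction, and the fiber of $(X_2,\Delta_2)$ is a log resolution of it. For very general $y$ this resolution is special. By Theorem~\ref{loc}(I) applied to the fiber, $(X_y,\Delta_y)$ is special too. \BOX\\

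This proves Theorem~\ref{A}. Together with Theorem~\ref{multi} and Corollary~\ref{sp}, it also proves Theorem~\ref{B}.

\begin{cor}\label{qe}
Let $(X,\Delta)$ be log canonical, and let $\gamma:X'\ra X$ be finite and \'etale in codimension one. Then the core of $(X',\gamma^*\Delta)$ is the Stein factorization of $c\circ\gamma$.
\end{cor}

\pf The pair $(X',\gamma^*\Delta)$ is log canonical. For every fibration $f$ of $X$, the sheaves $L^{[m]}_f$ pull back in codimension one to those of the Stein factorization of $f\circ\gamma$. So the two fibrations have the same Kodaira dimension, and $\kappa'_+$ cannot drop under such a covering. It is therefore enough to treat a Galois covering. By uniqueness, the function field of the core of $X'$ is then stable under the Galois group. Its invariant subfield defines a fibration of $X$ with a base of the same dimension, and this fibration is of general type. \BOX\\

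\begin{cor}\label{unif}
Let $(X,\Delta)$ be log canonical and put $p=\kappa'_+(X,\Delta)$.
\begin{itemize}
\item[\rm (1)] Suppose that the coefficients of $\Delta$ lie in a set $J$ satisfying the descending chain condition. Then $H^0(X,L_c^{[m]})$ defines $c$ for an $m$ that depends only on $p$ and $J$.
\item[\rm (2)] If the pair is klt with rational coefficients, then $\bigoplus_mH^0(X,L_c^{[m]})$ is finitely generated.
\end{itemize}
\end{cor}

\pf We may assume that $p>0$. Take a smooth orbifold base $(Y,\Delta_Y)$.

For (1), the coefficients of $\Delta_Y$ lie in the set of numbers $1-(1-d)/t$ with $d\in J\cup\{0,1\}$ and $t\in\NN$. This set satisfies the descending chain condition. By \cite[Theorem 1.3]{HMX}, some $m$ depending only on this set and on $p$ makes $|\lfloor m(K_Y+\Delta_Y)\rfloor|$ birational. Now use (\ref{ring}).

For (2), the measure $\mu$ is locally finite. So in Section 3 we may take $\delta=0$ and $v=u_1$, with the test function $1$. Then (\ref{est}) holds with $\eps=0$. Let $Q=\{y_1=0\}$ be a component of $\lfloor\Delta_Y\rfloor$, and let $x$ be the image of a general point of a divisor of $X_2$ dominating $Q$. Since $\mu$ has poles of order $b<1$ on $X_2$, H\"older's inequality shows that $|y_1|^{-2\alpha}I|\eta|^2$ is locally integrable for some rational $\alpha\in(0,1)$. By (\ref{est}), the same holds for $|y_1|^{-2\alpha}|\sigma|^{2/m}$ near a point of $Q$, for every $m$ and every section $\sigma$ in (\ref{ring}).

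So we may lower the coefficient of $Q$ to $1-\alpha$ without changing the ring. After doing this for each $Q$, the ring is the log canonical ring of a projective klt pair. It is finitely generated by \cite[Corollary 1.1.2]{BCHM}. \BOX

\section{Remarks on the hypotheses}

\begin{ex}\label{cone}\rm
Let $S$ be a smooth surface with $K_S$ ample and $p_g=q=0$. Let $X$ be the projective cone over the embedding of $S$ by $|kK_S|$, with $k$ large, and let $\Delta=0$. The divisor $K_X$ is $\QQ$-Cartier. The vertex is a rational singularity, since $H^i(S,jkK_S)=0$ for $i>0$ and $j\ge0$. Blowing it up gives a $\PP^1$-bundle $X_1$ over $S$ with exceptional section $E$. By adjunction, $E$ has log discrepancy $-1/k$.

The core of $(X_1,E)$ is the projection $f$ to $S$. On $X$ all its fibers pass through the vertex, so it is not almost holomorphic. Moreover $L_f^{[k]}=\cO_X(1)$, so $\kappa(f)$ equals $3$ on $X$ and $2$ on $(X_1,E)$.
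\end{ex}

\begin{rem}\rm
For a projective pair with $K_X+\Delta$ $\QQ$-Cartier, the equality of sheaves in Theorem~\ref{loc}(I) for all fibrations is equivalent to log canonicity. Indeed, for $f={\rm id}$ it is the definition.
\end{rem}

\begin{rem}\rm
Theorem~\ref{B} is proved for fewer singular pairs than Theorem~\ref{A}. The only missing step for an arbitrary log canonical pair is Proposition~\ref{ext}, whose proof uses projectivity and standard coefficients. We have not removed these two assumptions.
\end{rem}

\end{document}
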